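\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\capa}{\operatorname{cap}}

\title{A Constant-Factor Approximation for $k$-Sink Location\\ on General Dynamic Flow Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be an undirected graph with supplies on its vertices and with capacities and transit times on its edges. The \emph{$k$-sink location problem} asks for $k$ exits to which a dynamic flow can evacuate all supplies as quickly as possible. It contains the $k$-center problem. Earlier algorithms required $G$ to be a path or a tree, or $k$ to be a constant.

This paper gives a deterministic polynomial-time constant-factor approximation for all graphs, all $k$, and arbitrary capacities and transit times. It uses no extra sinks, violates no capacities, and works in both the discrete and the continuous case. The constant is large. Flow is allowed to split, and this is necessary: with confluent flows, even a factor of $n^{1-\varepsilon}$ is NP-hard to achieve. Two consequences are a constant-factor approximation for graph label selection, where the best known ratio was $\tilde O(\log^{1.5}n)$, and one for choosing $k$ vertices that maximize the smallest eigenvalue of the grounded Laplacian.
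\end{abstract}

\noindent\textbf{Keywords:} Sink Evacuation, Dynamic Flows, Facility Location, Approximation Algorithms, Submodular Functions.

\section{Introduction}

This paper shows that near-optimal exits for evacuating an arbitrary undirected network can be found in polynomial time, where ``near'' means within a constant factor in evacuation time.

\emph{Dynamic flow networks} go back to Ford and Fulkerson \cite{FF}. Every vertex $v$ holds $w_v$ units of supply, which can be pictured as people. Crossing edge $e$ takes time $\tau_e$, and flow can enter $e$ at a rate of at most $c_e$. If the exits, or \emph{sinks}, are given, a quickest evacuation can be computed in polynomial time \cite{HT,FT}. In the \emph{$k$-sink location problem} the $k$ sinks must be chosen as well.

For special graphs the location problem has mostly been studied with \emph{confluent} flows, in which everything leaving a vertex uses the same edge. Mamada et al.\ \cite{MUMF} place one sink on a tree in $O(n\log^2n)$ time, and Bhattacharya et al.\ \cite{BGHKK} place $k$ sinks on a path in $O(n\log^3n)$ time. Chen and Golin \cite{CG}, whose paper is the starting point of this one, gave the first polynomial-time algorithm for $k$ sinks on a tree.

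Buildings and road networks have cycles, and there much less is known. On general graphs, confluent evacuation is hard to approximate within $o(\log n)$ even for one given sink \cite{GKQ}. For unrestricted flows, Belmonte et al.\ \cite{BHKO} gave an approximation scheme for each fixed $k$, which enumerates $k$-tuples of positions. They also showed that the problem is W[2]-hard with parameter $k$. We know of no earlier approximation guarantee when $k$ is part of the input.

The two extreme cases of the problem have their own literatures. When capacities are huge, only distance matters and the problem becomes \emph{$k$-center}. It has a 2-approximation \cite{HS}, which is best possible unless $\mathrm P=\mathrm{NP}$ \cite{HN}.

When transit times are zero, only congestion matters. This is \emph{simultaneous source location}, for which Andreev et al.\ \cite{AGGMM} obtained a factor of $O(\log^2n\log\log n)$. With unit supplies it is the \emph{graph label selection} problem of Guillory and Bilmes \cite{GB}. Cohen-Addad et al.\ \cite{CLM} proved that problem NP-hard and matched its optimum using $O(k\log n)$ vertices. With $k$ vertices, the best known ratio is $\tilde O(\log^{1.5}n)$, due to John, Meierhans and Probst Gutenberg \cite{JMP}. Both \cite{AGGMM} and \cite{JMP} replace the graph by a tree that approximates its cuts. That step loses a factor of $\Omega(\log n)$ in the worst case \cite{RS} and does not preserve distances.

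\subsection{Our contributions}

We obtain a constant factor with distance and congestion present together.

\begin{theorem}\label{thm:main}
There are an absolute constant $\alpha$ and a deterministic polynomial-time algorithm with the following property. Given any undirected dynamic flow network and any $k$, the algorithm finds at most $k$ sinks whose evacuation time is at most $\alpha$ times the optimum for $k$ sinks. This holds
\begin{itemize}
\item in the discrete case, where sinks are chosen from a given set of vertices, and
\item in the continuous case, where sinks may be placed at any vertex or inside any edge.
\end{itemize}
\end{theorem}

The proof gives $\alpha<10^{14}$. We have preferred short arguments to good constants, so the theorem determines the order of approximability but is not a practical guarantee. If $32k$ sinks are allowed, the factor in the discrete case is $2000$.

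It helps to recall why $k$-center is easy. Its 2-approximation rests on two facts.
\begin{enumerate}
\item Whether a vertex is served does not depend on the other vertices.
\item A center that serves one vertex of an optimal cluster serves the whole cluster once the radius is enlarged by a constant factor.
\end{enumerate}
Congestion destroys both. Each of many supplies may be easy to evacuate alone although they cannot be evacuated together. Also, a sink may take a little supply from many optimal clusters without being able to replace the sink of any one of them. What survives is that a dynamic flow on an undirected graph can be run backwards in time.

Section~\ref{sec:def} gives definitions, the two theorems from which Theorem~\ref{thm:main} is built, and applications. Section~\ref{sec:prop} derives two structural tools, the Overlap Lemma and the Thinning Lemma. Section~\ref{sec:cover} finds $O(k)$ sinks by running two greedy phases on two different supply vectors. Section~\ref{sec:full} reduces the number of sinks to $k$. Section~\ref{sec:cont} treats sinks on edges, and Section~\ref{sec:hard} shows that Theorem~\ref{thm:main} cannot be extended to directed graphs or to confluent flows.

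\section{Definitions and Results}\label{sec:def}

Let $G=(V,E)$ be an undirected graph with $n$ vertices, possibly with parallel edges. The capacities $c_e>0$, transit times $\tau_e\ge0$ and supplies $w_v\ge0$ are rational. As in \cite{BHKO}, an edge $e$ acts as two opposite arcs, each with capacity $c_e$ and transit time $\tau_e$. A \emph{dynamic flow with horizon $t$} starts with empty arcs at time $0$ and ends with empty arcs at time $t$. Flow may split, and it may wait at vertices.

For $S\subseteq V$, let $\Theta(S)\in[0,\infty]$ be the least horizon in which all supply can be brought to $S$. The input includes a set $C\subseteq V$ of \emph{candidates}, and the goal is to approximate
\[
\Theta^*=\min\{\Theta(S): S\subseteq C,\ |S|\le k\}.
\]
Let $U=\{u:w_u>0\}$, which we assume is nonempty, and let $w_{\min}=\min_{u\in U}w_u$. We also assume $k\le n$.

\subsection{General problem formulation}

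Supply vectors $x\in\mathbb R^V$ are nonnegative. Write $x(X)=\sum_{v\in X}x_v$ and $|x|=x(V)$. The vector $x|_X$ equals $x$ on $X$ and is zero elsewhere, and $\chi_v$ is the unit vector at $v$. A \emph{part} of $x$ is a vector $x'$ with $0\le x'\le x$. We write $v$ for $\{v\}$ and $z^+$ for $\max(z,0)$.

\begin{definition}
Write $x\to_t z$ if some dynamic flow with horizon $t$ turns the supply vector $x$ into $z$. Write $x\to_tS$, and say that $x$ \emph{drains} to $S$ in time $t$, if $x\to_tz$ for some $z$ supported on $S$.
\end{definition}

Suppose that $\delta>0$ divides $t$ and every $\tau_e$. The \emph{time-expanded network} $G_t$ has nodes $(v,i)$ for $0\le i<t/\delta$. For each direction $(u,v)$ of each edge $e$ it has arcs from $(u,i)$ to $(v,i+\tau_e/\delta)$ of capacity $\delta c_e$. It also has arcs from $(v,i)$ to $(v,i+1)$ of infinite capacity. Let $v^{\rm in}$ and $v^{\rm out}$ be the first and last copies of $v$. Then $x\to_tz$ if and only if $G_t$ has a static flow with supplies $x_v$ at $v^{\rm in}$ and demands $z_v$ at $v^{\rm out}$ \cite{FF,FT}. The network $G_t$ appears only in proofs.

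The following rules are used throughout.
\begin{enumerate}
\item \emph{Reversal.} If $x\to_tz$ then $z\to_tx$.
\item \emph{Concatenation.} If $x\to_tx'$ and $x'\to_{t'}z$ then $x\to_{t+t'}z$.
\item \emph{Addition.} If $x\to_tz$ and $x'\to_{t'}z'$ then $x+x'\to_{t+t'}z+z'$.
\item \emph{Averaging.} For fixed $t$, the pairs $(x,z)$ with $x\to_tz$ form a convex set.
\item \emph{Subflows.} A path decomposition of a flow in $G_t$ specifies how much of each supply is delivered to each vertex. These amounts can be decreased arbitrarily without increasing the horizon. In particular, if $x\to_tS$ then every part of $x$ drains to $S$ in time $t$.
\end{enumerate}

\begin{definition}
For disjoint $X,Y\subseteq V$, let $r_t(X,Y)$ be the largest amount that can be sent from $X$ to $Y$ in time $t$ when $X$ has unlimited supply. Let
\[
F_t(x,S)=\max\{|x'|:\ 0\le x'\le x,\ x'\to_tS\},\qquad
\Delta_t(x,B\mid A)=F_t(x,A\cup B)-F_t(x,A).
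\]
We call $\Delta_t(x,B\mid A)$ the \emph{gain} of $B$ over $A$.
\end{definition}

The function $r_t$ is symmetric and is nondecreasing in both sets. The theorem of Ford and Fulkerson \cite{FF} and linear programming duality give
\begin{equation}\label{eq:FF}
r_t(X,Y)=\max_f\Bigl(t|f|-\sum_a\tau_af_a\Bigr)
=\min_\pi\sum_{e=uv}c_e\bigl(|\pi_u-\pi_v|-\tau_e\bigr)^+ .
\end{equation}
Here $f$ ranges over feasible static flows from $X$ to $Y$, $|f|$ is the value of $f$, and $a$ ranges over arcs. The function $\pi:V\to[0,t]$ must equal $0$ on $X$ and $t$ on $Y$. The first formula shows that $r_t$ is computable in polynomial time and that
\begin{equation}\label{eq:scale}
r_t(X,Y)\le (t/t')\,r_{t'}(X,Y)\qquad\text{for }0<t\le t'.
\end{equation}
The max-flow min-cut theorem in $G_t$ gives
\begin{equation}\label{eq:mincut}
F_t(x,S)=\min_{Y\subseteq V\setminus S}\bigl(r_t(Y,S)+x(V\setminus Y)\bigr),
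\end{equation}
and hence Klinz's criterion (see \cite{HT}):
\begin{equation}\label{eq:klinz}
x\to_tS\quad\Longleftrightarrow\quad x(Y)\le r_t(Y,S)\ \text{ for all }Y\subseteq V\setminus S.
\end{equation}
The function $Y\mapsto r_t(Y,S)$ is submodular \cite{Meg,HT}. So $F_t(x,S)$ and a minimizer in \eqref{eq:mincut} can be computed in polynomial time \cite{GLS}. Finally, taking subflows shows that
\begin{equation}\label{eq:subadd}
F_t(x+x',S)\le F_t(x,S)+F_t(x',S)\le F_t(x,S)+|x'|.
\end{equation}

\subsection{Results}

Most of the work concerns a bounded-time problem in which some sinks are already open.

\begin{definition}
Let $S_0\subseteq C$, let $m\ge0$ be an integer and let $t>0$ be rational. The triple $(S_0,m,t)$ is \emph{completable} if $w\to_tS_0\cup O$ for some $O\subseteq C$ with $|O|\le m$.
\end{definition}

The first algorithm completes a triple, at the price of a constant factor in both time and number of sinks.

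\begin{theorem}[Covering]\label{thm:cover}
Given a completable triple $(S_0,m,t)$, one can find in polynomial time a set $S$ with $S_0\subseteq S\subseteq C$, $|S\setminus S_0|\le32m$ and $w\to_{1000t}S$.
\end{theorem}

The second opens some sinks, paying for each with exactly one unit of the budget, and then halves the budget that is still needed.

\begin{theorem}[Halving]\label{thm:halve}
Given a completable triple $(S_0,m,t)$, one can find in polynomial time a set $I\subseteq C$ with $|I|\le m$ such that
\[
\Bigl(S_0\cup I,\ \bigl\lfloor (m-|I|)/2\bigr\rfloor,\ 113\,t\Bigr)
\]
is completable.
\end{theorem}

Five applications of Theorem~\ref{thm:halve} make room for the factor $32$ in Theorem~\ref{thm:cover}. This will prove Theorem~\ref{thm:main}.

\subsection{More Applications}

\noindent\underline{Example 1: Label selection and source location}\\
Let $c(Y,V\setminus Y)$ be the capacity of the cut defined by $Y$. Graph label selection asks for a set $S$ of at most $k$ vertices that maximizes
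\[
\Psi(S)=\min_{\emptyset\ne Y\subseteq V\setminus S}c(Y,V\setminus Y)/|Y|.
\]
Set all transit times to zero. Then $r_t(Y,S)$ is $t$ times the capacity of a minimum cut between $Y$ and $S$. By \eqref{eq:klinz}, $\Theta(S)$ is the least congestion of a static flow that routes $w$ to $S$. For $w\equiv1$ this is $1/\Psi(S)$.

\begin{corollary}
Graph label selection has a polynomial-time $\alpha$-approximation. More generally, if $k$ sources can serve given demands simultaneously in an undirected capacitated graph, then one can find in polynomial time at most $k$ sources that do so with congestion at most $\alpha$.
\end{corollary}

\noindent\underline{Example 2: The grounded Laplacian}\\
Let $G$ be connected, with positive integer edge weights $a_e$, and let $1\le k<n$. Let $\lambda_{\min}(S)$ be the smallest eigenvalue of the Laplacian after the rows and columns of $S$ are deleted. Maximizing $\lambda_{\min}(S)$ subject to $1\le|S|\le k$ is a basic problem in leader selection and pinning control. It is NP-hard and has been approached by greedy heuristics \cite{WZLZ}. It too is an evacuation problem, because parallel edges can imitate a quadratic energy.

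\begin{corollary}
Maximizing $\lambda_{\min}(S)$ has a polynomial-time $6\alpha^2$-approximation.
\end{corollary}

\begin{proof}
For disjoint nonempty $Y$ and $S$, let $\capa(Y,S)$ be the minimum of $\sum_{e=uv}a_e(\pi_u-\pi_v)^2$ over all $\pi$ that are $0$ on $Y$ and $1$ on $S$. Let $\psi(S)=\min_Y\capa(Y,S)/|Y|$. The isocapacitary inequality for graphs \cite{MWW} states that $\psi(S)/4\le\lambda_{\min}(S)\le\psi(S)$. With $\bar a=\sum_ea_e$ we have $1/n\le\capa(Y,S)\le\bar a$, and so $1/n^2\le\psi(S)\le\bar a$.

Let $J$ be the least integer with $2^J\ge6n\bar a^2$. Replace each edge $e$ by parallel edges indexed by $-J\le j\le J$, where edge $j$ has transit time $2^j$ and capacity $2^ja_e$. Set $w\equiv1$. By \eqref{eq:FF},
\[
r_t(Y,S)=\min_\pi\sum_{e=uv}a_e\,\varphi(|\pi_u-\pi_v|),\qquad
\varphi(z)=\sum_{|j|\le J}2^j(z-2^j)^+ .
\]
If $2^i\le z<2^{i+1}$, the same sum over all integers $j$ equals $2^{i+1}z-\frac43 4^i$, which lies in $[\frac23z^2,\frac34z^2]$. Hence $\varphi(z)\le\frac34z^2$ for all $z\ge0$, and $\varphi(z)\ge\frac23z^2-2^{-J}z$ for $0\le z\le2^J$.

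The upper bound gives $r_t(Y,S)\le\frac34t^2\capa(Y,S)$, so $\psi(S)\Theta(S)^2\ge\frac43$ by \eqref{eq:klinz}. Now take $t=\sqrt{2/\psi(S)}$. Then $1/\bar a\le t\le2^J$ and $2^{-J}\bar a\le t\capa(Y,S)/6$, so
\[
r_t(Y,S)\ge\tfrac23t^2\capa(Y,S)-2^{-J}\bar at\ge\tfrac12t^2\capa(Y,S)\ge|Y|.
\]
Thus $\psi(S)\Theta(S)^2\le2$. Together these give $\frac13\le\lambda_{\min}(S)\Theta(S)^2\le2$ for every nonempty proper subset $S$. Now apply Theorem~\ref{thm:main} with $C=V$.
\end{proof}

\section{Useful Properties of Undirected Dynamic Flows}\label{sec:prop}

\subsection{Gains}

The first two lemmas are standard facts about maximum flows (see \cite{Meg,Sch}), applied to $G_t$.

\begin{lemma}\label{lem:sub}
If $x'\le x$ and $A\subseteq A'$, then $\Delta_t(x',B\mid A')\le\Delta_t(x,B\mid A)$. In particular, $F_t(x,\cdot)$ is submodular and $\Delta_t(x,B\mid A)\le\sum_{v\in B}\Delta_t(x,v\mid A)$.
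\end{lemma}

\begin{proof}
For a node set $K$ of $G_t$, let $\kappa_x(K)$ be the capacity of the arcs leaving $K$ plus $x(\{u:u^{\rm in}\notin K\})$. Say that $K$ \emph{avoids} $S$ if it contains no $v^{\rm out}$ with $v\in S$. Then $F_t(x,S)$ is the minimum of $\kappa_x(K)$ over all $K$ that avoid $S$.

Let $K$ attain $F_t(x,A\cup B)$ and let $K'$ attain $F_t(x',A')$. Then $K\cup K'$ avoids $A$, and $K\cap K'$ avoids $A'\cup B$. Since cut capacity is submodular and $x'\le x$,
\[
\kappa_x(K\cup K')+\kappa_{x'}(K\cap K')\le\kappa_x(K)+\kappa_{x'}(K').
\]
Hence $F_t(x,A)+F_t(x',A'\cup B)\le F_t(x,A\cup B)+F_t(x',A')$.
\end{proof}

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] If $A_1\subseteq\dots\subseteq A_p$, some part $x'$ of $x$ satisfies $x'\to_tS$ and $x'(A_i)=F_t(x|_{A_i},S)$ for all $i$.
\item[(b)] If $S_0\subseteq\dots\subseteq S_p$, some flow with horizon $t$ starts from a part of $x$ and delivers exactly $F_t(x,S_i)$ to $S_i$ for all $i$.
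\end{enumerate}
\end{lemma}

\begin{proof}
Attach a super-source and a super-sink to $G_t$. Enable their arcs in the given order, and augment to a maximum flow after each stage. A simple augmenting path never decreases the flow on an arc at the super-source or the super-sink.
\end{proof}

\subsection{The Overlap Lemma}

The next lemma uses reversal. It says that if $B$ absorbs much supply on its own but gains little over $A$, then $B$ is well connected to $A$.

\begin{lemma}[Overlap Lemma]\label{lem:overlap}
For disjoint $A,B\subseteq V$ and every $x$,
\[
\Delta_t(x,B\mid A)\ge F_t(x,B)-r_{2t}(A,B).
\]
\end{lemma}

\begin{proof}
Take two copies of $G_t$, and join each $v^{\rm out}$ of the first to $v^{\rm in}$ of the second by an arc of infinite capacity. This is a subnetwork of $G_{2t}$. So it has a cut of capacity at most $r_{2t}(A,B)<\infty$ between $A^{\rm in}$ in the first copy and $B^{\rm out}$ in the second.

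Let $X$ be the set of vertices $v$ whose $v^{\rm out}$ in the first copy is on the sink side, and let $Y=V\setminus X$. No infinite arc is cut, so $A\subseteq Y$ and $B\subseteq X$. The cut separates $A^{\rm in}$ from $X^{\rm out}$ in the first copy, and $Y^{\rm in}$ from $B^{\rm out}$ in the second. Therefore
\[
r_t(A,X)+r_t(Y,B)\le r_{2t}(A,B).
\]
By Lemma~\ref{lem:sub} and \eqref{eq:subadd},
\begin{align*}
\Delta_t(x,B\mid A)\ge\Delta_t(x|_X,B\mid A)
&\ge F_t(x|_X,B)-r_t(X,A)\\
&\ge F_t(x,B)-r_t(Y,B)-r_t(X,A).
\end{align*}
The lemma follows because $r_t(X,A)=r_t(A,X)$.
\end{proof}

\subsection{The Thinning Lemma}

Suppose that each of several sinks, acting alone, can pass its load to the other sinks. We show that half of them can then be closed at the same time.

\begin{lemma}[Thinning Lemma]\label{lem:thin}
Let $Q\subseteq Z\subseteq V$, and suppose that $0\le W_o\le r_t(o,Z\setminus o)$ for every $o\in Q$. Then some $D\subseteq Q$ with $|D|\ge|Q|/2$ satisfies
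\[
\sum_{o\in D}W_o\chi_o\ \to_{6t}\ Z\setminus D.
\]
\end{lemma}

\begin{proof}
Call a path of $G$ \emph{short} if it joins two distinct vertices of $Z$ and has transit time at most $2t$.

\smallskip\noindent\underline{Step 1: Packing short paths.}
We claim that the short paths can be given weights $h_P\ge0$ such that
\begin{equation}\label{eq:pack}
\sum_{P\ni e}h_P\le2tc_e\quad(e\in E),\qquad
\sum_{P\text{ has an end at }o}h_P\ge W_o\quad(o\in Q).
\end{equation}
Suppose not. By Farkas' lemma there are numbers $\ell_e\ge0$ and $\rho_v\ge0$, with $\rho=0$ on $Z\setminus Q$, such that
\begin{equation}\label{eq:farkas}
\ell(P)\ge\rho_u+\rho_v\ \text{ for every short $u$--$v$ path }P,
\qquad \sum_{o\in Q}\rho_oW_o>2t\sum_ec_e\ell_e .
\end{equation}

Fix $o\in Q$. Take a flow of value $W_o$ from $o$ to $Z\setminus o$ in $G_t$, project its paths to $G$ and remove cycles. This gives a weighted family of paths from $o$ to $Z\setminus o$ with total weight $W_o$. Each has transit time at most $t$, and the paths through $e$ have total weight at most $2tc_e$.

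For a path $P$ of this family and an edge $e\in P$, let $P_e$ be the portion of $P$ before $e$, and set
\[
\sigma(P,e)=\min\bigl\{\ell_e,\ (\rho_o-\ell(P_e))^+\bigr\}.
\]
Since $\ell(P)\ge\rho_o$, we have $\sum_{e\in P}\sigma(P,e)=\rho_o$. Let $\sigma_o(e)$ be the largest value of $\sigma(P,e)$ in the family of $o$, or $0$ if no path of the family uses $e$. Summing over the family gives
\[
\rho_oW_o\le2t\sum_ec_e\,\sigma_o(e).
\]
To contradict \eqref{eq:farkas}, it is now enough to show that $\sum_o\sigma_o(e)\le\ell_e$ for every $e$.

This is clear if at most one term is positive. So let $\sigma_o(e)$ and $\sigma_{o'}(e)$ be positive, where $o\ne o'$, and let them be attained by $P$ and $P'$. If $P_e$ and $P'_e$ ended at the same endpoint of $e$, their union would contain a short $o$--$o'$ path of $\ell$-length less than $\rho_o+\rho_{o'}$. So they end at opposite endpoints. It follows that exactly two terms are positive. The union of $P_e$, $e$ and $P'_e$ contains a short $o$--$o'$ path, and therefore
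\[
\sigma_o(e)+\sigma_{o'}(e)\le\rho_o-\ell(P_e)+\rho_{o'}-\ell(P'_e)\le\ell_e.
\]
This proves \eqref{eq:pack}.

\smallskip\noindent\underline{Step 2: Choosing $D$.}
Split $Z$ into two sides so as to maximize the weight of the \emph{crossing} paths, which are those with one end on each side. Each $o\in Q$ is an end of crossing paths of total weight at least $W_o/2$, since otherwise moving $o$ would improve the split. Choose a side containing at least half of $Q$, and let $D$ be its intersection with $Q$.

Direct the crossing paths out of $D$ and double their weights. Then decrease the weights until each $o\in D$ sends exactly $W_o$. These paths end in $Z\setminus D$, and their total weight on $e$ is at most $4tc_e$. Feed each path at a uniform rate during $[0,4t)$, with no waiting along the way. This respects the capacities, and all flow arrives by time $6t$.
\end{proof}

\noindent\emph{Note: Without the bound on transit times, Step 1 is the fractional form of the Lov\'asz--Cherkassky theorem \cite{Lov,Che}.}

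\section{Designing an Algorithm with $O(k)$ Sinks}\label{sec:cover}

This section proves Theorem~\ref{thm:cover}. Change the unit of time so that $t=1$. If $m=0$ we return $S_0$, so assume $m\ge1$. Let $O$ witness that $(S_0,m,1)$ is completable. The section is organized as follows.
\begin{itemize}
\item[\ref{sec:frac}] Computation of a fractional placement $y$ of at most $m$ sinks.
\item[\ref{sec:trim}] A decomposition of the supply into pieces, used only in the analysis.
\item[\ref{sec:p1}] The first greedy phase, which treats multiples of $y$ as the supply. After it, pieces of any one size can be evacuated together.
\item[\ref{sec:p2}] The second greedy phase, which works on the real supply. It removes the congestion between pieces of different sizes.
\end{itemize}

\subsection{A fractional placement}\label{sec:frac}

\begin{lemma}\label{lem:mwu}
In polynomial time one can find sets $R_1,\dots,R_N\subseteq C\setminus S_0$, each of size at most $m$, and parts $x^1,\dots,x^N$ of $w$ such that
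\[
x^j\to_1S_0\cup R_j\quad\text{for all }j,\qquad \frac1N\sum_jx^j\ge\frac35\,w.
\]
\end{lemma}

\begin{proof}
We use multiplicative weights \cite{AHK}. First consider a single round, in which each $u\in U$ has a price $p_u>0$. Order $U$ as $u_1,u_2,\dots$ so that $q_i=p_{u_i}/w_{u_i}$ is nonincreasing. Put $q_{|U|+1}=0$ and $A_i=\{u_1,\dots,u_i\}$. By Lemma~\ref{lem:sub}, the function
\[
\phi(R)=\sum_i(q_i-q_{i+1})\,F_1(w|_{A_i},S_0\cup R)
\]
is nonnegative, nondecreasing and submodular. Moreover $\phi(O)=\sum_up_u$. The greedy algorithm maximizes such a function over sets of size at most $m$ within a factor of $1-1/e$ \cite{NWF}. So it finds $R$ with $|R|\le m$ and $\phi(R)\ge0.63\sum_up_u$.

Define $x$ on $U$ by $x(A_i)=F_1(w|_{A_i},S_0\cup R)$ for all $i$. By Lemma~\ref{lem:chain}(a), $x$ is a part of $w$ and $x\to_1S_0\cup R$. With $\xi_u=x_u/w_u\in[0,1]$ we have $\sum_up_u\xi_u=\phi(R)$.

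Now let $\eta=1/100$ and $N=10^4\lceil\log_2(n+1)\rceil$. Start with $p\equiv1$ and run $N$ rounds. After round $j$, multiply each $p_u$ by $1-\eta\xi^j_u$. Every round multiplies $\sum_up_u$ by at most $1-0.63\eta$. Since $(1-\eta)^\xi\le1-\eta\xi$ for $\xi\in[0,1]$, the final prices satisfy
\[
(1-\eta)^{\sum_j\xi^j_u}\le p_u\le ne^{-0.63\eta N}\le e^{-0.62\eta N}.
\]
Using $-\ln(1-\eta)\le\eta/(1-\eta)$ gives $\frac1N\sum_j\xi^j_u\ge0.99\cdot0.62>\frac35$.
\end{proof}

The rest of the algorithm uses only the vector
\[
y=\frac1N\sum_j\sum_{v\in R_j}\chi_v,\qquad\text{which satisfies }|y|\le m.
\]

\subsection{Pieces}\label{sec:trim}

For each $j$, fix a flow realizing $x^j\to_1S_0\cup R_j$, together with a path decomposition, and call it \emph{flow $j$}. Let $U_0$ be the set of $u\in U$ that send at least $w_u/10$ to $S_0$ on average over the $N$ flows. By averaging and addition,
\begin{equation}\label{eq:U0}
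w|_{U_0}\to_{10}S_0.
\end{equation}
Let $U_1=U\setminus U_0$. A \emph{piece of flow $j$} is a pair $i=(j,v)$ with $v\in R_j$. Its \emph{location} is $v_i=v$, and $a^i$ denotes the part of $x^j$ that flow $j$ delivers to $v$. There are at most $mN$ pieces, and $\frac1N\sum_ia^i_u\ge w_u/2$ for all $u\in U_1$.

We trim the pieces as follows. Start with $A=U_1$, and repeat these two steps while $A\neq\emptyset$.
\begin{enumerate}
\item Among the pieces not yet selected, select a piece $i$ that maximizes $a^i(A)$. Set $b^i=a^i|_A$, and call $L_i=|b^i|$ its \emph{size}.
\item Delete from $A$ every $u$ with $\frac1N\sum_{i\text{ selected}}b^i_u\ge w_u/4$.
\end{enumerate}

\begin{lemma}\label{lem:trim}
The process ends with $A=\emptyset$, and the selected pieces satisfy the following.
\begin{enumerate}
\item[(a)] $\frac1N\sum_ib^i\ge\frac14w|_{U_1}$.
\item[(b)] $w_{\min}/(4m)\le L_i\le|w|$.
\item[(c)] For every $\lambda>0$ there is a set $A_\lambda$ that contains the support of every $b^i$ with $L_i\le\lambda$, and such that $z\to_1\frac14w|_{A_\lambda}$ for some part $z$ of $\lambda y$.
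\end{enumerate}
\end{lemma}

\begin{proof}
Consider the start of any iteration, and let $u\in A$. All pieces selected so far have $b^i_u=a^i_u$, and $u$ has not been deleted. Hence
\begin{equation}\label{eq:reserve}
\frac1N\sum_{i\text{ unselected}}a^i_u\ge\frac{w_u}4 .
\end{equation}
So some unselected piece has $a^i(A)\ge w_{\min}/(4m)$. This proves termination, (a) and (b).

For (c), take $A_\lambda=\emptyset$ if no piece has size at most $\lambda$. Otherwise let $A_\lambda$ be the set $A$ just before the first such piece is selected. At that moment every unselected piece has $a^i(A_\lambda)\le\lambda$. In each flow $j$, keep the subflow that carries $a^i|_{A_\lambda}$ to $v_i$ for these unselected pieces, and then average over $j$. The resulting flow ends in a part of $\lambda y$. By \eqref{eq:reserve} it starts from at least $\frac14w|_{A_\lambda}$. Take the subflow that starts from exactly this vector and reverse it.
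\end{proof}

From now on, ``piece'' means ``selected piece'', and $\mathcal P_j$ is the set of pieces of flow $j$. The pieces in $\mathcal P_j$ have distinct locations, and $\sum_{i\in\mathcal P_j}b^i\le w$.

\subsection{The first greedy phase}\label{sec:p1}

\begin{quote}
\textbf{Phase 1.} Set $S:=S_0$. Process the powers of two $\gamma\in[w_{\min}/(8m),\,|w|]$ in decreasing order. For each $\gamma$, while some $v\in C\setminus S$ has
\[
\Delta_2(2\gamma y,\,v\mid S)\ge\gamma/8,
\]
add such a $v$ to $S$.
\end{quote}

\begin{lemma}\label{lem:count1}
Phase 1 adds at most $16m$ sinks.
\end{lemma}

\begin{proof}
The quantity $F_2(2\gamma y,S)/(2\gamma)$ lies in $[0,m]$. It does not decrease when $\gamma$ is halved, since a flow can be halved too. It increases by at least $1/16$ whenever a sink is added.
\end{proof}

\begin{lemma}\label{lem:level}
After Phase 1, for every $j$ and every $\lambda>0$,
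\[
\lambda\sum_{i\in\mathcal P_j:\ L_i\ge\lambda}\chi_{v_i}\ \to_{96}\ S.
\]
\end{lemma}

\begin{proof}
Fix $j$. For a power of two $\gamma$, let
\[
d^\gamma=\sum_{i\in\mathcal P_j:\ \gamma\le L_i<2\gamma}L_i\chi_{v_i}.
\]
We first show that $d^\gamma\to_{32}S$. If $d^\gamma\ne0$, then Phase 1 processes $\gamma$, by Lemma~\ref{lem:trim}(b). Since $S$ only grows, we may consider $S$ at the moment when $\gamma$ is finished.

Let $B$ be any subset of the support of $d^\gamma$ that is disjoint from $S$. Let $b$ be the sum of $b^i$ over the pieces of $\mathcal P_j$ located in $B$. Then $b\le w|_{A_{2\gamma}}$, $|b|=d^\gamma(B)$ and $b\to_1B$. By Lemma~\ref{lem:trim}(c), a part of $2\gamma y$ can be turned into $b/4$ in time $1$. Hence
\[
F_2(2\gamma y,B)\ge d^\gamma(B)/4.
\]
On the other hand, Lemma~\ref{lem:sub} and the stopping rule give
\[
\Delta_2(2\gamma y,B\mid S)\le|B|\gamma/8\le d^\gamma(B)/8.
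\]
The Overlap Lemma now yields $r_4(B,S)\ge d^\gamma(B)/8$. By \eqref{eq:scale}, $r_{32}(B,S)\ge d^\gamma(B)$. Since $B$ was arbitrary, \eqref{eq:klinz} gives $d^\gamma\to_{32}S$.

The vector in the statement is a part of $\sum_{\gamma>\lambda/2}\min(1,\lambda/\gamma)\,d^\gamma$. The coefficients in this sum total at most $3$. By averaging and addition, the sum drains to $S$ in time $3\cdot32$.
\end{proof}

\subsection{The second greedy phase}\label{sec:p2}

Let $H=1000$. This phase maintains a shrinking set $X$ that accounts for all of the supply that cannot yet be evacuated in time $H$.

\begin{quote}
\textbf{Phase 2.} Set $X:=V$. While $F_H(w|_X,S)<w(X)$:
\begin{enumerate}
\item Replace $X$ by a set $Y\subseteq X\setminus S$ that minimizes $r_H(Y,S)+w(X\setminus Y)$.
\item Add to $S$ a vertex $v\in C\setminus S$ that maximizes $g=\Delta_1(w|_X,v\mid S)$.
\end{enumerate}
\end{quote}

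By \eqref{eq:mincut}, the minimum in Step 1 equals $F_H(w|_X,S)$. So after Step 1 we have $r_H(X,S)<w(X)$, and \eqref{eq:scale} gives
\begin{equation}\label{eq:deficient}
F_t(w|_X,S)\le r_t(X,S)<\frac{t}{H}\,w(X)\qquad\text{for }0<t\le H.
\end{equation}
Since $F_1(w|_X,S\cup O)=w(X)$, Lemma~\ref{lem:sub} shows that Step 2 finds a vertex with $g>0$. Thus the phase stops after at most $n$ iterations.

\begin{lemma}\label{lem:feasible}
When Phase 2 stops, $w\to_HS$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{eq:inv}
F_H(w,S)-F_H(w|_X,S)\ge w(V\setminus X)
\end{equation}
holds throughout. It holds at the start. Step 1 preserves it because
\[
F_H(w|_X,S)=r_H(Y,S)+w(X\setminus Y)\ge F_H(w|_Y,S)+w(X\setminus Y).
\]
Step 2 does not decrease the left side, by Lemma~\ref{lem:sub}. At the end $F_H(w|_X,S)=w(X)$, so \eqref{eq:inv} gives $F_H(w,S)\ge|w|$.
\end{proof}

The next lemma is the key to counting iterations. It says that once the best gain is small, the remaining supply is bounded by the total size of the small pieces. Define
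\[
\Lambda(\lambda)=\frac1N\sum_{i:\ L_i<\lambda}L_i .
\]

\begin{lemma}\label{lem:key}
In every execution of Step 2, $w(X)\le8\Lambda(2g)$.
\end{lemma}

\begin{proof}
Let $W=w(X)$, and let $S$ be the set before the new sink is added. Fix $j$. We bound $\sum_{i\in\mathcal P_j}b^i(X)$ by dividing the pieces into three types.

\smallskip\noindent\underline{Type 1: $b^i(X)\ge2g$.}
Let $B$ be the set of their locations and $\beta$ the sum of their values $b^i(X)$. By Lemma~\ref{lem:sub} and \eqref{eq:deficient},
\[
\beta\le F_1(w|_X,S\cup B)\le F_1(w|_X,S)+g|B|\le W/H+\beta/2.
\]
So these pieces contribute at most $2W/H$.

\smallskip\noindent\underline{Type 2: $b^i(X)<2g\le L_i$.}
The sum of their vectors $b^i|_X$ is a part of $w|_X$. A subflow of flow $j$ turns it into $\sum_ib^i(X)\chi_{v_i}$ in time $1$. By Lemma~\ref{lem:level} with $\lambda=2g$, this vector drains to $S$ in time $96$. By \eqref{eq:deficient}, these pieces contribute at most $97W/H$.

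\smallskip\noindent\underline{Type 3: $L_i<2g$.}
Each of these contributes at most $L_i$.

\smallskip
Averaging over $j$ and using Lemma~\ref{lem:trim}(a) gives
\[
\tfrac14w(X\cap U_1)\le99W/H+\Lambda(2g).
\]
By \eqref{eq:U0} and \eqref{eq:deficient}, $w(X\cap U_0)\le10W/H$. Therefore $\Lambda(2g)\ge(0.99/4-0.099)W\ge W/8$.
\end{proof}

\begin{lemma}\label{lem:count2}
Phase 2 adds at most $16m$ sinks.
\end{lemma}

\begin{proof}
Let $g_s$ and $X_s$ be the gain and the set $X$ in the $s$-th execution of Step 2. Consider the nonnegative quantity $w(X)-F_1(w|_X,S)$. Step 1 does not increase it, by \eqref{eq:subadd}, and Step 2 decreases it by $g$. So, by Lemma~\ref{lem:key},
\[
\sum_{s'\ge s}g_{s'}\le w(X_s)\le8\Lambda(2g_s).
\]
For $\theta>0$, let $M(\theta)=\sum_{s:\,g_s\le\theta}g_s$. Applying the last inequality to the first $s$ with $g_s\le\theta$, if there is one, shows that $M(\theta)\le8\Lambda(2\theta)$. The number of iterations is therefore
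\[
\sum_s\frac{g_s}{g_s}=\int_0^\infty\frac{M(\theta)}{\theta^2}\,d\theta
\le8\int_0^\infty\frac{\Lambda(2\theta)}{\theta^2}\,d\theta
=\frac8N\sum_iL_i\cdot\frac2{L_i}\le16m.\qedhere
\]
\end{proof}

\subsection{Combining the two phases}

Lemmas~\ref{lem:count1}, \ref{lem:feasible} and \ref{lem:count2} give $|S\setminus S_0|\le32m$ and $w\to_{1000}S$.

The algorithm never constructs $G_t$ or the pieces. There are $O(\log n)$ rounds in Lemma~\ref{lem:mwu}, and each price is a product of $O(\log n)$ rationals of polynomial length. The number of values of $\gamma$ is polynomial in the input length. Thus the algorithm performs polynomially many submodular minimizations on numbers of polynomial length. This proves Theorem~\ref{thm:cover}.

\section{Full Problem: Removing the Extra Sinks}\label{sec:full}

\subsection{Opening the isolated sinks}

We now prove Theorem~\ref{thm:halve}, again with $t=1$. The Thinning Lemma can halve an unknown solution, provided that none of its sinks is isolated from the others. So we first open every sink that looks isolated, in the sense that extra time does not let it absorb much more.

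\begin{quote}
\textbf{Isolation Phase.} Set $S:=S_0$. While some $v\in C\setminus S$ satisfies
\begin{equation}\label{eq:iso}
F_5(w,v)+2r_2(v,S_0)<2\Delta_1(w,v\mid S),
\end{equation}
add such a $v$ to $S$. Return $I=S\setminus S_0$.
\end{quote}

This takes polynomial time. These sinks play a role similar to that of the center-capturing vertices in asymmetric $k$-center \cite{PV}: each one replaces a different sink of the unknown solution.

Fix $O\subseteq C\setminus S_0$ with $|O|\le m$ and a \emph{reference flow} realizing $w\to_1S_0\cup O$. Write $w=w^0+\sum_{o\in O}w^o$, where $w^0$ is delivered to $S_0$ and $w^o$ is delivered to $o$. Let $W_o=|w^o|$. Below, $S=S_0\cup I$ is the final set.

\begin{lemma}\label{lem:own}
There are a set $Q\subseteq O\setminus S$ with $|Q|\le m-|I|$ and a flow with horizon $5$ that delivers $w^o$ to $o$ for each $o\in Q$ and all the rest of $w$ to $S$.
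\end{lemma}

\begin{proof}
For $s\in I$, let $g_s$ be the gain on the right of \eqref{eq:iso} when $s$ was added. By Lemma~\ref{lem:chain}(b), there are vectors $x^s$ with $|x^s|=g_s$ and $\sum_{s\in I}x^s\le w$, and a single flow with horizon $1$ that delivers each $x^s$ to $s$. Call it the \emph{greedy flow}.

Split each $x^s$ in proportion to the reference flow. That is, for $o\in O\cup\{0\}$ and $u\in U$, let $x^{s,o}_u=x^s_uw^o_u/w_u$, and let $\mu_{so}=|x^{s,o}|$. Then $\sum_sx^{s,o}\le w^o$. For every $J\subseteq I\times O$,
\begin{equation}\label{eq:transfer}
\sum_{(s,o)\in J}\mu_{so}\chi_o\ \to_1\ \sum_{(s,o)\in J}x^{s,o}\ \to_1\ \sum_{(s,o)\in J}\mu_{so}\chi_s .
\end{equation}
The first move is a reversed subflow of the reference flow, and the second is a subflow of the greedy flow. The same argument applied to $x^{s,0}$ gives $\mu_{s0}\le r_2(s,S_0)$. Together with \eqref{eq:iso}, this yields
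\begin{equation}\label{eq:big}
2\sum_{o\in O}\mu_{so}\ge2g_s-2r_2(s,S_0)>F_5(w,s).
\end{equation}

We claim that each $s\in I$ has some $o(s)\in O$ with $2\mu_{s,o(s)}>W_{o(s)}$. Otherwise a subflow of the reference flow turns a part of $w$ into $2\sum_{o\in O}\mu_{so}\chi_o$ in time $1$. By \eqref{eq:transfer} and addition, this vector drains to $s$ in time $4$. That contradicts \eqref{eq:big}.

Since $\sum_s\mu_{so}\le W_o$, the vertices $o(s)$ are distinct. Let $O^*$ be the set of these $|I|$ vertices. Applying \eqref{eq:transfer} twice with $J=\{(s,o(s)):s\in I\}$ shows that $\sum_{o\in O^*}W_o\chi_o\to_4I$. Run this flow after the reference flow, and take $Q=O\setminus(O^*\cup I)$.
\end{proof}

In particular, $|I|\le m$. Let $Z=S\cup Q$.

\begin{lemma}\label{lem:noniso}
Every $o\in Q$ satisfies $W_o\le r_{18}(o,Z\setminus o)$.
\end{lemma}

\begin{proof}
Abbreviate $r_t(o,Z\setminus o)$ to $r_t$. By Lemma~\ref{lem:own}, every part of $w-w^o$ drains to $Z\setminus o$ in time $5$. If such a part also drains to $o$ in time $5$, then by reversal and concatenation its total amount is at most $r_{10}$. So \eqref{eq:subadd} gives
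\[
F_5(w,o)\le W_o+F_5(w-w^o,o)\le W_o+r_{10}.
\]
By the Overlap Lemma,
\[
\Delta_1(w,o\mid S)\ge F_1(w,o)-r_2(o,S)\ge W_o-r_2.
\]
The vertex $o$ lies in $C\setminus S$, so it violates \eqref{eq:iso}. Hence $W_o+r_{10}+2r_2\ge2W_o-2r_2$. By \eqref{eq:scale},
\[
W_o\le r_{10}+4r_2\le\Bigl(\frac{10}{18}+\frac8{18}\Bigr)r_{18}.\qedhere
\]
\end{proof}

Apply the Thinning Lemma with $t=18$. It gives $D\subseteq Q$ with $|D|\ge|Q|/2$ whose loads drain to $Z\setminus D$ in time $108$. Running this flow after the flow of Lemma~\ref{lem:own} shows that
\[
w\to_{113}S\cup(Q\setminus D),\qquad |Q\setminus D|\le\bigl\lfloor(m-|I|)/2\bigr\rfloor.
\]
This proves Theorem~\ref{thm:halve}.

\subsection{Minimizing the evacuation time}

We can now prove the discrete case of Theorem~\ref{thm:main}. Let $\alpha_0=1000\cdot113^5$.

Given $t>0$, run the following \emph{test}. Start from $(\emptyset,k,t)$, apply Theorem~\ref{thm:halve} five times, and then apply Theorem~\ref{thm:cover}. The test \emph{succeeds} if the result $S$ satisfies $|S|\le k$ and $w\to_{\alpha_0t}S$. It fails otherwise, and also if a budget becomes negative or a step cannot be carried out. It runs in polynomial time whether or not the triples are completable.

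Suppose $t\ge\Theta^*$. Then all the triples are completable. Let $I_1,\dots,I_5$ be the sets opened by the five halvings, and let $k=m_0,m_1,\dots,m_5$ be the successive budgets. Since $m_{i-1}\ge|I_i|+2m_i$,
\[
|S|\le\sum_{i=1}^5|I_i|+32m_5\le\sum_{i=1}^52^{i-1}|I_i|+2^5m_5\le k.
\]
Also $w\to_{\alpha_0t}S$, so the test succeeds.

It remains to search for $t$. If $U\subseteq C$ and $|U|\le k$, return $U$. Otherwise some vertex of $U$ must send all its supply away, so $\Theta^*\ge t_0=w_{\min}/\sum_ec_e$. If $\Theta^*$ is finite, then
\[
\Theta^*\le t_1=\sum_e\tau_e+|w|/\min_ec_e,
\]
because each $u$ can feed one path to a sink at rate $(w_u/|w|)\min_ec_e$.

Run the test for $t=t_0,2t_0,4t_0,\dots$ until it succeeds or has failed for some $t\ge t_1$. This takes polynomially many tests. In the second case $\Theta^*=\infty$. In the first case the successful value satisfies $t\le2\Theta^*$, so $\Theta(S)\le2\alpha_0\Theta^*$. A quickest evacuation to $S$ can then be computed by \cite{HT,FT}.

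\medskip
\noindent\emph{Note: The same search with Theorem~\ref{thm:cover} alone gives at most $32k$ sinks and time at most $2000\,\Theta^*$.}

\section{The Continuous Case}\label{sec:cont}

A sink inside an edge divides it into two edges that keep its capacity and share its transit time. Moving such sinks to vertices, as in \cite{BHKO}, costs little.

\begin{lemma}
The discrete optimum with $C=V$ is at most twice the continuous optimum.
\end{lemma}

\begin{proof}
Take a continuous solution with horizon $t$. We may assume that flow stops at the first sink it meets. Consider an edge $uv$ with sinks in its interior.

If it has two or more, replace them by $u$ and $v$. If it has one, and that sink receives flow from at most one end, move the sink to that end (or to either end if it is unused). Neither change delays any flow.

Otherwise the sink receives flow from both ends, so both portions of the edge have transit time at most $t$. Move the sink to $u$ and let the flow from $v$ continue along the edge. That flow is delayed by at most $t$.
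\end{proof}

Thus Theorem~\ref{thm:main} holds in both cases with $\alpha=4\alpha_0<10^{14}$.

\section{Limits of Approximation}\label{sec:hard}

The following simple reductions explain the form of Theorem~\ref{thm:main}. Parts (a) and (b) are standard.

\begin{theorem}
Fix $\varepsilon\in(0,1)$. It is NP-hard to approximate discrete $k$-sink location with $C=V$
\begin{enumerate}
\item[(a)] within a factor of $2-\varepsilon$;
\item[(b)] within any finite factor, if the graph is directed;
\item[(c)] within a factor of $n^{1-\varepsilon}$, if the flow must be confluent. This holds even on undirected planar graphs with unit capacities and unit transit times.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) With sufficiently large capacities, this is the hardness of $k$-center \cite{HN}.

(b) Given a set cover instance, give each element unit supply and an arc to every set that contains it. Evacuation to $k$ sinks is possible if and only if there is a cover of size at most $k$.

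(c) We reduce from planar vertex cover \cite{GJ}. Let $G_0$ be a simple planar graph with $n_0>16$ vertices, none of them isolated, and let $M=n_0^{\lceil2/\varepsilon\rceil}$. Replace each edge $ab$ by $M$ paths of two edges. Give each new middle vertex one unit of supply, and give the old vertices none.

If $G_0$ has a vertex cover of size at most $k$, use it as the set of sinks. Each middle vertex sends its supply to an adjacent sink, and the evacuation takes time $2$.

Otherwise, for any $k$ sinks there is an edge $ab$ of $G_0$ such that none of $a$, $b$ and its $M$ middle vertices is a sink. One of $a,b$ then receives at least $M/2$ units. By confluence they all leave along one edge, which takes time at least $M/2$.

The ratio between the two cases is at least $M/4$. The new graph has $n\le4n_0M$ vertices, so $n^{1-\varepsilon}\le4M/n_0<M/4$.
\end{proof}

\section{Conclusion}

On every undirected dynamic flow network, $k$ sinks whose evacuation time is within a constant factor of optimal can be found in polynomial time. Section~\ref{sec:cover} found $O(k)$ such sinks, and Section~\ref{sec:full} removed the surplus by opening isolated sinks and thinning the rest. Zero transit times give the same guarantee for label selection and source location, and parallel edges extend it to the grounded Laplacian.

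The main remaining question is the value of the best ratio. The lower bound shown here is $2$, inherited from $k$-center. Most of our loss comes from multiplying the time by $113$ in each of five halvings, so a way to perform all the halvings at once would be a natural first improvement. It would also be interesting to find a constant-factor approximation for the average evacuation time.

\end{document}
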